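\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Direct summands of Jacobians and the symmetric square of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem that a complex abelian variety $A$ is a direct summand in a product of Jacobians exactly when the integral Hodge conjecture holds for curve classes on $A\times\widehat{A}$. The main step is to lift each curve class on a product of Jacobians to a divisor class on a surface, the symmetric square of a possibly disconnected curve. This replaces the integral Fourier transform of Beckmann and de Gaay Fortman.
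\end{abstract}

\section{Introduction}

This note is concerned with the integral Hodge conjecture for $1$-cycles on complex abelian varieties. By a \emph{curve class} on a smooth projective variety $X$ we mean an element of $H_2(X,\Z)$ whose image in $H_2(X,\C)$ has Hodge type $(-1,-1)$. It is \emph{algebraic} if it is an integral combination of classes of curves in $X$. Our aim is to give an elementary proof of the following result of Voisin \cite[Theorem 1.4]{voisin}.

\begin{theo}\label{main}
(Cf. Corollaries \ref{onlyif} and \ref{if}.) For a complex abelian variety $A$ with dual $\widehat{A}$, the following conditions are equivalent.

(i) There are a product $J$ of Jacobians of smooth projective curves and an abelian variety $A'$ such that $J\cong A\times A'$ as abelian varieties.

(ii) Every curve class on $A\times\widehat{A}$ is algebraic.
\end{theo}

\begin{rema}{\rm These conditions are not always satisfied. Engel, de Gaay Fortman and Schreieder \cite{EGFS} showed that they fail for a very general principally polarized abelian variety of dimension at least $4$. Analogues of the theorem over other fields are due to Scavia and Suzuki \cite{SS}.}
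\end{rema}

The harder implication is (i)$\Rightarrow$(ii). In \cite{voisin} it is deduced from the following theorem of Beckmann and de Gaay Fortman \cite[Theorem 1.2]{BGF}, which we will reprove.

\begin{theo}\label{jac}
Every curve class on a product of Jacobians is algebraic.
\end{theo}

The proof in \cite{BGF} obtains curve classes as Fourier transforms of divisor classes. It requires a lift of the Fourier transform to integral Chow groups, which rests on Mukai's duality, on Beauville's decomposition, and on the divided powers constructed by Moonen and Polishchuk \cite{MP}. For a single Jacobian $J(C)$ of dimension $g$, a remark in \cite[Section 4]{BGF} gives a second proof, which is the closest to ours. It uses the birational invariance of the problem to pass to the symmetric power $C^{(g)}$, and then del Ba\~no's integral hard Lefschetz theorem for symmetric powers (see \cite[Corollary 3.13]{pol}) to pass to divisors. Both proofs also use the Lefschetz theorem on $(1,1)$-classes.

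We show in Section \ref{secjac} that this last theorem is enough by itself. We keep from \cite{BGF} the idea of using a symmetric power, but we take the surface $C^{(2)}$, on which curves are already divisors. A curve class on $J(C)$ has an obvious topological lift to $C^{(2)}$, and a one-line computation shows that this lift is a Hodge class. Products need no separate treatment, since $C$ may be disconnected. The appearance of $\bigwedge^2H_1(C,\Z)$ in the homology of $C^{(2)}$ is classical \cite{mac}, but we will not need to know this homology.

The implication (ii)$\Rightarrow$(i) is proved in Section \ref{secuni}. As in \cite{voisin}, we start from a unimodular class on $A\times\widehat{A}$ and use the Jacobians of the curves representing it. Voisin computes the pull-back of a signed sum of theta divisors and takes an orthogonal complement. We read off the splitting from the projection formula. This half of the proof contains no new idea: it is a polarization-free form of the classical factorization through $J(C)$ of the endomorphism attached to a curve and a divisor, see \cite{mat} and \cite[Sections 11.6 and 12.2]{BL}. That factorization is used in the same way for principal polarizations in \cite{EGFS}.

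\section{Curve classes on products of Jacobians}\label{secjac}

We prove in this section Theorem \ref{jac} and the implication (i)$\Rightarrow$(ii). Curves and surfaces are smooth and projective, but not necessarily connected. For a curve $C=\bigsqcup_iC_i$ we put $J(C):=\prod_iJ(C_i)$, so that every product of Jacobians has the form $J(C)$. The symmetric square
$$C^{(2)}=\bigsqcup_iC_i^{(2)}\ \sqcup\ \bigsqcup_{i<k}C_i\times C_k$$
is a smooth projective surface. We choose a base point on each $C_i$, and let $a:C\to J(C)$ be the morphism sending $C_i$ to the $i$-th factor by the Abel-Jacobi map. It induces a morphism
$$u:C^{(2)}\to J(C),\qquad u(x+y)=a(x)+a(y).$$

Homology groups carry the Hodge structures dual to those on cohomology. Push-forward by a morphism preserves curve classes, and also algebraic classes. Apart from basic algebraic topology, the note uses only the following textbook facts (see \cite[Chapters 1, 2 and 11]{BL} and \cite[Chapter 1, Section 2]{GH}).

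\begin{itemize}
\item[(a)] Homomorphisms $A\to B$ of abelian varieties correspond bijectively to morphisms of Hodge structures $H_1(A,\Z)\to H_1(B,\Z)$.

\item[(b)] If $m$ is the addition map of an abelian variety $A$, then $v\wedge w\mapsto m_*(v\times w)$ is an isomorphism of Hodge structures $\bigwedge^2H_1(A,\Z)\cong H_2(A,\Z)$. We use it to identify these groups.

\item[(c)] There is a perfect pairing $H_1(A,\Z)\times H_1(\widehat{A},\Z)\to\Z$ whose complexification vanishes on two classes both of type $(-1,0)$ or both of type $(0,-1)$.

\item[(d)] The map $a_*:H_1(C,\Z)\to H_1(J(C),\Z)$ is an isomorphism of Hodge structures, and $J(C)$ is isomorphic to its dual.

\item[(e)] Every curve class on a surface is algebraic. By Poincar\'e duality, this is the Lefschetz theorem on $(1,1)$-classes.
\end{itemize}

\begin{prop}\label{lift}
For every curve class $\alpha$ on $J(C)$, there is a curve class $\beta$ on $C^{(2)}$ such that $u_*\beta=\alpha$.
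\end{prop}

Theorem \ref{jac} follows at once, as $\beta$ is algebraic by (e). Before proving the proposition, we deduce the first half of Theorem \ref{main}. Note that an abelian variety $B$ is a direct summand in an abelian variety $J$ if and only if there are homomorphisms $j:B\to J$ and $\pi:J\to B$ with $\pi\circ j={\rm Id}_B$. Indeed, one then has $J\cong B\times{\rm Ker}\,\pi$, which forces ${\rm Ker}\,\pi$ to be connected.

\begin{coro}\label{onlyif}
If $A$ is a direct summand in a product of Jacobians, then all curve classes on $A$ and on $A\times\widehat{A}$ are algebraic.
\end{coro}

\begin{proof}
Let $j:A\to J(C)$ and $\pi:J(C)\to A$ satisfy $\pi\circ j={\rm Id}_A$. If $\alpha$ is a curve class on $A$, then $j_*\alpha$ is algebraic by Theorem \ref{jac}, hence so is $\alpha=\pi_*j_*\alpha$. By (d), $\widehat{A}$ is also a direct summand in $J(C)$. Thus $A\times\widehat{A}$ is a direct summand in $J(C\sqcup C)$, and the same argument applies to it.
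\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Put $V:=H_1(C,\Z)=H_1(J(C),\Z)$, and regard $V\otimes V$ as a Hodge substructure of $H_2(C\times C,\Z)$ by means of the cross product. Let $q:C\times C\to C^{(2)}$ be the quotient map. For $v,w\in V$ we have
\begin{align}
u_*q_*(v\otimes w)&=v\wedge w,\label{sum}\\
q_*(v\otimes w)&=-q_*(w\otimes v).\label{swap}
\end{align}
Formula (\ref{sum}) follows from (b), because $u\circ q=m\circ(a\times a)$. Formula (\ref{swap}) holds because $q$ is invariant under the exchange of the two factors, and this exchange sends $v\otimes w$ to $-w\otimes v$, the classes $v$ and $w$ having odd degree.

Write $\alpha=\sum_kv_k\wedge w_k$ with $v_k,w_k\in V$, and set
$$\beta:=\sum_kq_*(v_k\otimes w_k)\in H_2(C^{(2)},\Z).$$
Then $u_*\beta=\alpha$ by (\ref{sum}). By (\ref{swap}),
$$2\beta=q_*\Big(\sum_k(v_k\otimes w_k-w_k\otimes v_k)\Big)=q_*\lambda(\alpha),$$
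where $\lambda:\bigwedge^2V\to V\otimes V$ is defined by $\lambda(v\wedge w)=v\otimes w-w\otimes v$. Both $\lambda$ and $q_*$ are morphisms of Hodge structures. Hence the image of $2\beta$ in $H_2(C^{(2)},\C)$ has type $(-1,-1)$, and therefore so does the image of $\beta$.
\end{proof}

\begin{rema}{\rm Applying (e) to the class $\lambda(\alpha)$ on $C\times C$ would only show that $2\alpha$ is algebraic. The role of the symmetric square is to make this class divisible by $2$ in integral homology while it still lives on a surface.}
\end{rema}

\section{Unimodular curve classes}\label{secuni}

We now turn to the implication (ii)$\Rightarrow$(i). Let us call a curve class $\gamma$ on an abelian variety $B$ \emph{unimodular} if the cap product
$$c_\gamma:H^1(B,\Z)\to H_1(B,\Z),\qquad x\mapsto x\cap\gamma,$$
is bijective. Under (b), $c_\gamma$ is, up to sign, the contraction with $\gamma\in\bigwedge^2H_1(B,\Z)$. In particular, a curve class is unimodular if it has the form
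\begin{equation}\label{standard}
\pm\sum_{k=1}^nv_k\wedge w_k,\quad\text{where } v_1,\ldots,v_n,w_1,\ldots,w_n\text{ is a basis of }H_1(B,\Z).
\end{equation}

\begin{prop}\label{split}
An abelian variety $B$ carrying an algebraic unimodular curve class $\gamma$ is a direct summand in a product of Jacobians.
\end{prop}

This gives the second half of Theorem \ref{main}.

\begin{coro}\label{if}
If every curve class on $A\times\widehat{A}$ is algebraic, then $A$ is a direct summand in a product of Jacobians.
\end{coro}

\begin{proof}
Let $(e_k)$ be a basis of $H_1(A,\Z)$, let $(e_k^*)$ be the dual basis of $H_1(\widehat{A},\Z)$ for the pairing (c), and put
$$\gamma:=\sum_ke_k\wedge e_k^*\in H_2(A\times\widehat{A},\Z).$$
The tensor $\sum_ke_k\otimes e_k^*$ can be computed in any basis of $H_1(A,\C)$. In a basis adapted to the Hodge decomposition, (c) shows that each term has one factor of type $(-1,0)$ and one of type $(0,-1)$. So $\gamma$ is a curve class. It is algebraic by assumption and unimodular by (\ref{standard}). By Proposition \ref{split}, $A\times\widehat{A}$ is a direct summand in a product of Jacobians, hence so is $A$.
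\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Normalizing the components of a $1$-cycle of class $\gamma$, we get a curve $C=\bigsqcup_iC_i$, a morphism $f:C\to B$, and a class $z=\sum_in_i[C_i]\in H_2(C,\Z)$ with $f_*z=\gamma$. Let $c_z$ be the cap product with $z$. The projection formula $x\cap f_*z=f_*(f^*x\cap z)$ says that $c_\gamma$ is the composite
$$H^1(B,\Z)\xrightarrow{\ f^*\ }H^1(C,\Z)\xrightarrow{\ c_z\ }H_1(C,\Z)\xrightarrow{\ f_*\ }H_1(B,\Z).$$
Therefore $s:=c_z\circ f^*\circ c_\gamma^{-1}$ is a right inverse of $f_*$. Since $\gamma$ and $z$ have type $(-1,-1)$, both $c_\gamma$ and $c_z$ shift Hodge types by $(-1,-1)$, so $s$ is a morphism of Hodge structures. By (a) and (d), $s$ and $f_*$ are induced by homomorphisms $j:B\to J(C)$ and $\pi:J(C)\to B$, and $\pi\circ j={\rm Id}_B$.
\end{proof}

Theorem \ref{main} is now proved. The same two propositions also give the sharper statement known in the presence of a unimodular line bundle (see \cite[Proposition 2.1]{voisin} and \cite[Theorem 1.1]{BGF}).

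\begin{coro}
Let $A$ be an abelian variety of dimension $g\geq1$, and let $L$ be a line bundle on $A$, not necessarily ample, with $L^g=\pm g!$. The following conditions are equivalent.

(i) $A$ is a direct summand in a product of Jacobians.

(ii) Every curve class on $A$ is algebraic.

(iii) The class $\gamma_{\rm min}$ which is Poincar\'e dual to $c_1(L)^{g-1}/(g-1)!$ is algebraic.
\end{coro}

\begin{proof}
The alternating form $c_1(L)$ on $H_1(A,\Z)$ has Pfaffian $\pm1$, so it has a symplectic basis $v_1,\ldots,v_g,w_1,\ldots,w_g$. Expanding the $(g-1)$-st power of $c_1(L)=\sum_kv_k^*\wedge w_k^*$ gives $\gamma_{\rm min}=\pm\sum_kv_k\wedge w_k$. Thus $\gamma_{\rm min}$ is integral. It is a curve class since $c_1(L)$ has type $(1,1)$, and it is unimodular by (\ref{standard}). Now (i)$\Rightarrow$(ii) is Corollary \ref{onlyif}, (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) is Proposition \ref{split}.
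\end{proof}

\end{document}
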